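\documentclass[pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathop{\text{Tr}}\nolimits}
\newcommand{\wind}{\mathop{\text{wind}}\nolimits}
\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathcal{R}}

\begin{document}

\title{Chern numbers of square lattices in non-Abelian gauge potentials at every rational flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two-component fermions on a square lattice with a magnetic flux $m/n$ per plaquette and a uniform SU(2) gauge potential. Magnetic translations fix the Chern number $\C$ of an insulating phase only modulo $n$, and the window condition that removes this ambiguity in the Hofstadter model fails once the SU(2) potential is present. We prove that $|\C|\le 2n-1$ in every spectral gap, for every rational flux and all values of the two spin-orbit parameters. The value $2n-2$ occurs for every odd $n$. As a consequence, a single Berry phase determines $\C$ with no integer ambiguity, and for isotropic coupling so do the rotation eigenvalues at three quasi-momenta. The proof combines a non-Abelian Chambers relation with a decomposition of the secular determinant into squares. At flux $1/3$ we obtain the topological phase boundary of the lowest band and the isotropic semimetal/insulator transition in closed form.
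\end{abstract}

\maketitle

\section{Introduction}

Synthetic gauge potentials give ultracold atoms access to lattice quantum Hall phases at fluxes of the order of one quantum per plaquette \cite{dalibard,aidelsburger}. When the atoms have two internal states the potential can be non-Abelian \cite{osterloh,goldmanA,goldmanB,yang}, and the Chern number of a gap can then be changed at fixed flux and filling.

Burrello, Fulga, Alba, Lepori and Trombettoni \cite{burrello} studied this mechanism on the square lattice with a magnetic field and a uniform SU(2) potential $(q_x\sigma_x,q_y\sigma_y)$. At flux $1/3$ they found numerically that the lowest band has Chern number $1$ or $-2$, with transitions at $q_x=q_y=\pi/3$ and $2\pi/3$, and that a spin winding number distinguishes the two phases. The Hall conductances of the same model in Refs.~\cite{goldmanA,goldmanB} were also computed numerically, for selected fluxes. To our knowledge no rule is available for a general flux and a general gap.

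For spinless particles there is such a rule. At flux $m/n$, with $r$ filled bands, the Chern number obeys the Diophantine equation
\begin{equation}\label{dioph}
m\,\C\equiv r \pmod n ,
\end{equation}
and the window $|\C|<n/2$ selects one solution \cite{tknn}. All gaps are open, except the central one for even $n$ \cite{mouche,cey}. Equation~\eqref{dioph} follows from magnetic translations alone \cite{dana} and remains true with spin. The window, instead, depends on the model. It fails on the triangular lattice \cite{avron} and on the honeycomb lattice, for which a wider window was conjectured from numerical data \cite{agazzi}. Rotation eigenvalues supply further congruences, modulo $4$ on a square lattice \cite{fgb} and up to modulo $4n$ when combined with magnetic translations \cite{matsugatani,fangcano}, but a congruence cannot select an integer without a bound. Bounds on Chern numbers have recently been derived in other settings, in terms of the gap width \cite{prudencio} or of the hopping range \cite{cortes}. Here we need one that is independent of the gap width and narrow enough to match the modulus $4n$.

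The goal of this paper is to prove such a bound for the model of Ref.~\cite{burrello}. We show that $|\C|<2n$ in every insulating phase, and that for odd $n$ this cannot be improved by more than one unit. The window has length $4n$, so it turns the congruences into exact formulas for $\C$. The proof counts edge states with transfer matrices, as in Refs.~\cite{hatsugai,asv}. Its new step replaces the space of decaying solutions by a space that depends rationally on the Bloch phase along the edge and has a small degree. Finally we return to flux $1/3$, where we find exact phase boundaries and correct the position of one transition reported in Ref.~\cite{burrello}.

\section{Description of the model}

Let $m$ and $n\ge2$ be coprime and let $\omega=e^{2\pi i m/n}$. On the sites $\ket{j}$ of a magnetic cell, with $j$ taken modulo $n$, we define $T_x\ket{j}=\ket{j+1}$ and $T_z\ket{j}=\omega^j\ket{j}$, so that $T_zT_x=\omega T_xT_z$. The Bloch Hamiltonian is the $2n\times2n$ matrix
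\begin{equation}\label{ham}
H(\vec k)=e^{ik_x}\,T_x\otimes U+\tau\,e^{ik_y}\,T_z\otimes V+\mathrm{h.c.},
\qquad U=e^{iq_x\sigma_x},\quad V=e^{iq_y\sigma_y}.
\end{equation}
The model of Ref.~\cite{burrello} has $\tau=1$, and our results refer to this value. We keep $\tau$ in this Section and in Sec.~\ref{sec:det} because the proof uses a small hopping anisotropy.

With $\Pi$ the product of $\sigma_z$ and the reflection $\ket j\mapsto\ket{-j}$, and a bar for complex conjugation, one checks that
\begin{align}
T_zH(\vec k)T_z^\dag&=H(k_x+2\pi m/n,\,k_y), &
T_x^\dag H(\vec k)T_x&=H(k_x,\,k_y+2\pi m/n),\label{transl}\\
\sigma_z\overline{H(\vec k)}\sigma_z&=H(-k_x,k_y), &
\Pi H(\vec k)\Pi&=H(-\vec k),\label{mirror}\\
H(k_x+\pi,k_y+\pi)&=-H(\vec k).\label{sublatt}
\end{align}
Let $E_1(\vec k)\le\dots\le E_{2n}(\vec k)$ be the eigenvalues. We say that gap $r$ is \emph{open}, with $1\le r\le 2n-1$, if some energy $E$ satisfies $E_r(\vec k)<E<E_{r+1}(\vec k)$ for all $\vec k$. The system with $r$ filled bands is then an insulator. If $P(\vec k)$ projects on these bands, its Chern number is
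\begin{equation}\label{chern}
\C=\frac1{2\pi}\int_0^{2\pi/n}\!dk_x\int_0^{2\pi}\!dk_y\;\Omega,
\qquad \Omega=-i\Tr P\,[\partial_{k_x}P,\partial_{k_y}P].
\end{equation}
The overall sign is chosen to agree with Eq.~\eqref{dioph} and with the values quoted in Ref.~\cite{burrello}.

By Eq.~\eqref{transl}, $\Omega$ has period $2\pi/n$ in both directions. By Eq.~\eqref{mirror} it is even in $k_x$ and in $k_y$, since complex conjugation and a reflection each reverse its sign. Therefore
\begin{equation}\label{fluxes}
\int_{[0,2\pi]^2}\Omega\,d^2k=2\pi n\,\C,\qquad
\int_{[0,\pi]^2}\Omega\,d^2k=\frac{\pi n\,\C}{2},\qquad
\int_{[0,\pi/n]^2}\Omega\,d^2k=\frac{\pi\,\C}{2n}.
\end{equation}

\section{Topological phases at arbitrary rational flux}

\subsection{The secular determinant}\label{sec:det}

We first extend Chambers' relation \cite{chambers} to the Hamiltonian \eqref{ham}; versions for other lattices can be found in Ref.~\cite{helffer}. Define
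\begin{equation}
X=2\cos nk_x,\qquad Y=2\cos nk_y,\qquad \cos\varphi=\cos q_x\cos q_y .
\end{equation}
Then there are real polynomials $f_0,f_1,f_2$ in $E$, independent of $\vec k$, such that
\begin{equation}\label{chambers}
f\equiv\det\big[E-H(\vec k)\big]=X^2+2\tau^n\cos(n\varphi)\,XY+\tau^{2n}Y^2+f_1X+f_2Y+f_0 .
\end{equation}

Indeed, $f$ contains only harmonics $e^{i(ak_x+bk_y)}$ with $|a|+|b|\le2n$. By Eqs.~\eqref{transl} and \eqref{mirror} it is even and $2\pi/n$-periodic in each variable, so it is a polynomial of degree at most two in $X,Y$. Its quadratic part is fixed by the harmonics with $a+b=2n$, whose sum is
\begin{equation}\label{top}
\det\big[e^{ik_x}T_x\otimes U+\tau e^{ik_y}T_z\otimes V\big]
=e^{2ink_x}\det\big[1+\tau e^{i(k_y-k_x)}\,W\otimes U^\dag V\big],
\qquad W=T_x^\dag T_z .
\end{equation}
We have $WT_x=\omega T_xW$ and $W^n=\omega^{n(n-1)/2}=(-1)^{n-1}$. Hence the eigenvalues of $W$ are $\lambda_j=\lambda_0\omega^j$, with $\lambda_j^n=(-1)^{n-1}$, and $\det(1+xW)=1+x^n$. The SU(2) matrix $U^\dag V$ has eigenvalues $e^{\pm i\varphi}$. Thus \eqref{top} equals $\prod_\pm(e^{ink_x}+\tau^ne^{\pm in\varphi}e^{ink_y})$, which proves Eq.~\eqref{chambers}.

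The quadratic part of $f$ is
\begin{equation}\label{Q}
Q(X,Y)=(X+\tau^nY\cos n\varphi)^2+(\tau^nY\sin n\varphi)^2,
\end{equation}
so $f$ is a convex function on the square $|X|,|Y|\le2$. This gives an exact criterion for the semimetal/insulator transitions at odd $r$:

\emph{For odd $r$, an energy $E$ lies in gap $r$ if and only if $E_r<E<E_{r+1}$ at the four corners $X,Y=\pm2$.}

In fact this condition makes $f$ negative at the corners. By convexity $f$ is then negative on the whole square, so no band reaches $E$.

\subsection{The window for the Chern number}\label{sec:window}

Our main result, proved in Sec.~\ref{sec:edge}, is the following.

\medskip\noindent
\textbf{Theorem.} \emph{For every flux $m/n$, all real $q_x,q_y$ and every open gap,}
\begin{equation}\label{window}
|\C|\le 2n-1 .
\end{equation}

Two solvable points show how tight this is. At $q_x=q_y=0$ there are two copies of the Hofstadter model. Gap $r=2j$ has $\C=2t$, where $mt\equiv j\pmod n$ and $|t|<n/2$, so that $|\C|<n$.

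At $q_x=q_y=\pi/2$ the matrices $U$ and $V$ anticommute and add half a flux quantum \cite{goldmanB}. Let $n$ be odd. The unitaries $T_x\otimes U$ and $T_z\otimes V$ then commute up to $-\omega$, a primitive root of unity of order $2n$. Up to a change of basis and constant phases they are the shift and clock matrices of size $2n$. So $H$ is the spinless Hofstadter matrix at flux $(2m+n)/2n$, with a shifted origin of $\vec k$. Every gap $r\ne n$ is open, and the first of Eqs.~\eqref{fluxes} gives
\begin{equation}
\C=2t',\qquad (2m+n)\,t'\equiv r\pmod{2n},\qquad |t'|<n .
\end{equation}
As $r$ varies, $t'$ takes all values with $1\le|t'|\le n-1$. In particular $|\C|=2n-2$ is attained at every flux with odd denominator.

The comparison also shows that the SU(2) potential drives topological transitions at every such flux. If $r=2j$ and the integer $t$ above is odd, then $t'=t-n\,\mathrm{sgn}\,t$. The Chern numbers at the two points differ by $2n$, and the gap must close on every path joining them.

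\section{Edge states and proof of the window}\label{sec:edge}

Fix an energy $E$ in an open gap. A small change of the parameters leaves $E$ in the gap and does not change $\C$. We may therefore assume
\begin{equation}\label{generic}
0<\tau<1,\qquad \sin n\varphi\ne0 .
\end{equation}
We prove $|\C|\le2n$ under this assumption, and exclude equality at the end.

\subsection{Transfer matrix for a diagonal edge}

We cut the lattice along a diagonal, which corresponds to the chiral gauge of Ref.~\cite{wiegmann}. Put
\begin{equation}\label{coord}
k_x=\vartheta-\kappa,\qquad k_y=\vartheta+\kappa,\qquad \eta=e^{i\kappa},\qquad z=e^{-in\vartheta},
\end{equation}
so that $X=z\eta^n+z^{-1}\eta^{-n}$ and $Y=z\eta^{-n}+z^{-1}\eta^{n}$. We regard $f=f(z,\eta)$ as a Laurent polynomial. For a rational matrix function we write $M^*(\eta)=M(1/\bar\eta)^\dag$, which is the adjoint on $|\eta|=1$.

Let $e_0$ be a unit eigenvector of $W$ with eigenvalue $\lambda_0$. In the orthonormal basis $e_j=T_x^je_0$ we have $T_xe_j=e_{j+1}$ and $T_ze_j=\lambda_je_{j+1}$. For a vector $\sum_je^{ij\vartheta}e_j\otimes\psi_j$ the eigenvalue equation of $H$ becomes
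\begin{equation}\label{chain}
A_{j-1}\psi_{j-1}+A_j^*\psi_{j+1}=E\psi_j,\qquad A_j=\eta^{-1}U+\tau\lambda_j\eta V,
\end{equation}
with $\psi_{j+n}=z\psi_j$. This is a family of periodic chains labeled by $\kappa$. The torus $(\vartheta,\kappa)\in[0,2\pi)^2$ covers the torus $\vec k\in[0,2\pi)^2$ twice, and the torus $|z|=|\eta|=1$ exactly $n$ times. By Eq.~\eqref{fluxes}, the Chern number of the family of chains is $\pm2\C$.

For each $j$ modulo $n$, choose a matrix $G_j$ equal to $\sqrt\tau$ times a unitary, with $G_j^2=-\tau\lambda_jU^\dag V$. Then
\begin{equation}
A_j=B_jD_j,\qquad B_j=U(\eta^{-1}-G_j),\qquad D_j=1+\eta G_j ,
\end{equation}
and both factors are invertible on $|\eta|=1$. In the variables $x_j=B_j^*\psi_{j+1}$ and $y_j=D_j\psi_j$, Eq.~\eqref{chain} reads
\begin{equation}\label{step}
\begin{pmatrix}x_j\\y_j\end{pmatrix}=M_j\begin{pmatrix}x_{j-1}\\y_{j-1}\end{pmatrix},\qquad
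M_j=\begin{pmatrix}(D_j^*)^{-1}&0\\0&D_j\end{pmatrix}
\begin{pmatrix}E&-1\\1&0\end{pmatrix}
\begin{pmatrix}(B_{j-1}^*)^{-1}&0\\0&B_{j-1}\end{pmatrix}.
\end{equation}
The $4\times4$ transfer matrix $\T(\eta)=M_n\cdots M_1$ has four properties that we will use.

\medskip
(i) \emph{On $|\eta|=1$ it conserves the current: $\T^\dag J\T=J$, where $J$ is the matrix of the Hermitian form $i(x^\dag y-y^\dag x)$.}

Each of the three factors in Eq.~\eqref{step} preserves this form. In the coordinates $(a,b)=(x+iy,x-iy)/\sqrt2$ the form is $|a|^2-|b|^2$.

\medskip
(ii) \emph{Both $\T$ and $\T^{-1}$ are bounded as $\eta\to0$ and as $\eta\to\infty$.}

For $\eta\to0$, the matrices $B_j$ and $D_j^*$ are of order $\eta^{-1}$, while $B_j^*$ and $D_j$ are of order $1$. For $\eta\to\infty$ the orders are $1$ and $\eta$, respectively. All leading coefficients are invertible. In both limits the off-diagonal blocks of $M_j$, namely $-(D_j^*)^{-1}B_{j-1}$ and $D_j(B^*_{j-1})^{-1}$, tend to invertible matrices, and its diagonal blocks tend to zero.

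\medskip
(iii) \emph{For $0<|\eta|<\infty$, $\T$ has at most $4n$ poles. They lie inside the unit circle, are simple, and have residues of rank one. The coefficient of $z^2$ in $f$ vanishes at each of them. The same holds for $\T^{-1}$, with poles outside the circle and the coefficient of $z^{-2}$.}

The only singular factors in $\T$ are $(B_j^*)^{-1}$ and $(D_j^*)^{-1}$, each occurring once. Their poles are at $\eta=\bar g$ and $\eta=-\bar g$, respectively, where $g$ is an eigenvalue of $G_j$. Since $g^2=-\tau\lambda_je^{\pm i\varphi}$, these $4n$ points are distinct by \eqref{generic}. At each of them a single factor is singular, with a simple pole of rank one. They satisfy $\eta^{2n}=-\tau^ne^{\mp in\varphi}$, so they are zeros of $\eta^{2n}+2\tau^n\cos n\varphi+\tau^{2n}\eta^{-2n}$. By Eq.~\eqref{chambers} this is the coefficient of $z^2$. The statement for $\T^{-1}$ follows from $\T^{-1}=J^{-1}\T^*J$.

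\medskip
(iv) \emph{One has $f(\T(\eta),\eta)=0$. On $|\eta|=1$ no eigenvalue of $\T$ has modulus one.}

A number $z\ne0$ is an eigenvalue of $\T$ exactly when Eq.~\eqref{chain} has a nonzero solution with $\psi_{j+n}=z\psi_j$, that is, when $f(z,\eta)=0$. This excludes $|z|=|\eta|=1$, because $E$ is in a gap. As $\eta\to\infty$ we have $\eta^{-2n}f\to z^2+2\tau^n\cos n\varphi+\tau^{2n}z^{-2}$, which has four distinct roots. Hence $\T$ has four distinct eigenvalues for all but finitely many $\eta$. For those $\eta$, and so identically, $f(\T,\eta)=0$.

\subsection{Counting the edge states}

Let $|\eta|=1$, and let $\mathcal L$ be the spectral subspace of $\T$ for the eigenvalues inside the unit circle. It describes the solutions that decay as $j\to+\infty$. By (i) the form $J$ vanishes on $\mathcal L$, and likewise on the complementary spectral subspace. Since $J$ has signature $(2,2)$, both subspaces have dimension two. Thus $\mathcal L$ is the graph $b=\mathcal Ua$ of a $2\times2$ unitary matrix $\mathcal U$, which is analytic in $\kappa$ and in the energy within the gap.

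We use the bulk-edge correspondence in its standard form \cite{hatsugai,krs}. Up to an overall sign, the Chern number of the family \eqref{chain} is the net number of eigenvalues of the half chain $j\ge1$, with $\psi_0=0$, that cross $E$ as $\kappa$ runs over a period.

Following Ref.~\cite{asv}, we write this number as a winding number. The boundary condition is $y_0=0$, that is $a=b$. Edge states at energy $E$ therefore correspond to eigenvectors of $\mathcal U$ with eigenvalue $1$. For the decaying solution with a fixed $a$, differentiating Eq.~\eqref{chain} in $E$ and summing by parts gives
\begin{equation}
\sum_{j\ge1}|\psi_j|^2=x_0^\dag\,\partial_Ey_0-y_0^\dag\,\partial_Ex_0=i\,a^\dag\,\mathcal U^\dag(\partial_E\mathcal U)\,a .
\end{equation}
All eigenvalues of $\mathcal U$ thus rotate strictly in the same sense as $E$ increases. So the net number of edge levels crossing $E$ is, up to sign, the net number of eigenvalues of $\mathcal U$ crossing $1$. With $\wind$ denoting the winding number along $|\eta|=1$,
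\begin{equation}\label{edgeindex}
|\wind\det\mathcal U|=2|\C| .
\end{equation}
The matrix $\mathcal U$ involves the roots of a quartic equation, and in general is not rational in $\eta$. The next two steps replace $\det\mathcal U$ by a rational function whose poles can be counted.

\subsection{The determinant as a sum of squares}

Call a Laurent polynomial $g(z,\eta)$ \emph{admissible} if it is real on $|z|=|\eta|=1$ and contains only monomials $z^l\eta^{l'}$ with $|l|\le1$ and $|l'|\le n$. Real linear combinations of $1$, $X$, $Y$, $\sin nk_x$ and $\sin nk_y$ are admissible. So is the product of the sine or cosine of $nk_x/2$ with the sine or cosine of $nk_y/2$, because by Eq.~\eqref{coord} it is a combination of $z^{\pm1}$ and $\eta^{\pm n}$. Hence the functions
\begin{equation}\label{squares}
4-X^2,\qquad 4-Y^2,\qquad (2+\epsilon X)(2+\epsilon'Y)\qquad(\epsilon,\epsilon'=\pm1)
\end{equation}
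are squares of admissible polynomials.

In gap $r$ the function $(-1)^rf$ is strictly positive on the square $|X|,|Y|\le2$. We claim that
\begin{equation}\label{sos}
(-1)^rf=g_0^2+g_1^2+\dots+g_L^2 ,
\end{equation}
where all $g_l$ are admissible and $g_0$ is a positive constant. Decompositions of this kind are known for quadratic functions on a square \cite{anstreicher}; in our case there is a short direct proof.

For even $r$, expand $f$ about a point $(X_0,Y_0)$ where it takes its minimum $f_{\min}>0$ on the square:
\begin{equation}
f=f_{\min}+Q(X-X_0,Y-Y_0)+f_X\,(X-X_0)+f_Y\,(Y-Y_0).
\end{equation}
The derivative $f_X$ vanishes if $|X_0|<2$. If $X_0=\pm2$, the term $f_X(X-X_0)$ is a non-negative multiple of $2\mp X=\frac14[(2\mp X)^2+4-X^2]$. The same holds for $Y$. Equations~\eqref{Q} and \eqref{squares} now give \eqref{sos}, with $g_0^2=f_{\min}$.

For odd $r$, write $-f=(4-X^2)+\tau^{2n}(4-Y^2)+w(X,Y)$. The polynomial $w$ has degree at most one in each variable, and it equals $-f>0$ at the corners. If $w_{\min}$ is its smallest corner value, then
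\begin{equation}
w=w_{\min}+\frac1{16}\sum_{\epsilon,\epsilon'=\pm1}\big[w(2\epsilon,2\epsilon')-w_{\min}\big](2+\epsilon X)(2+\epsilon'Y).
\end{equation}
This gives \eqref{sos} with $g_0^2=w_{\min}$.

\subsection{A rational winding number}

Let $\gamma_0,\dots,\gamma_L$ be anticommuting Hermitian matrices of even size $d$, with $\gamma_l^2=1$. Substituting the transfer matrix for $z$, we define the $4d\times4d$ rational matrix
\begin{equation}\label{N}
N(\eta)=\sum_{l=0}^Lg_l(\T(\eta),\eta)\otimes\gamma_l .
\end{equation}
The matrices $g_l(\T,\eta)$ commute with each other. Property (iv) and Eq.~\eqref{sos} therefore give
\begin{equation}\label{exact}
N^2=0,\qquad \gamma_0N+N\gamma_0=2g_0 .
\end{equation}
If $Nv=0$, then $v=N\gamma_0v/(2g_0)$. So the kernel and the image of $N$ are the same subspace $\Lambda$, of dimension $2d$. The space $\mathcal L\otimes\mathbb C^d$ is invariant under $N$ and $\gamma_0$, and the same argument applied to it gives
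\begin{equation}\label{intersection}
\dim\big[\Lambda\cap(\mathcal L\otimes\mathbb C^d)\big]=d\qquad\text{at every point of }|\eta|=1 .
\end{equation}

We now write $J$ also for $J\otimes1$. Since the $g_l$ are real on the torus, property (i) implies $N^\dag J=JN$ on $|\eta|=1$. Then $N^\dag JN=JN^2=0$, so the current form vanishes on $\Lambda$. Hence $\Lambda$ is the graph $b=\mathcal Va$ of a $2d\times2d$ unitary matrix.

Decompose $N$ into blocks $N_{aa},N_{ab},N_{ba},N_{bb}$ in the coordinates $(a,b)$. The block $N_{aa}$ is Hermitian, because $JN$ is. Since $\Lambda$ is the image of $N$, we have $N_{ba}=\mathcal VN_{aa}$. If $N_{aa}a=0$, the vector $(a,0)$ is thus in the kernel $\Lambda$, which forces $a=0$. So $\det N_{aa}$ is real and nonzero on the circle, and $\mathcal V$ is continuous. The rational function
\begin{equation}
\Delta(\eta)=\det N_{ba}(\eta)
\end{equation}
has no zeros or poles on the circle, and $\wind\Delta=\wind\det\mathcal V$.

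By Eq.~\eqref{intersection}, the unitary matrix $(\mathcal U\otimes1)^\dag\mathcal V$ has the eigenvalue $1$ with constant multiplicity $d$. Its other eigenphases stay inside $(0,2\pi)$, so their sum is a continuous periodic function of $\kappa$. The determinant of this matrix therefore does not wind, and Eq.~\eqref{edgeindex} gives
\begin{equation}\label{windD}
|\wind\Delta|=d\,|\wind\det\mathcal U|=2d\,|\C| .
\end{equation}

\subsection{Counting the poles}

Write $\sum_lg_l\gamma_l=S_+z+S_0+S_-z^{-1}$. The matrices $S_\pm$ and $S_0$ contain only the powers $\eta^{l'}$ with $|l'|\le n$, and
\begin{equation}
N=\T\otimes S_++1\otimes S_0+\T^{-1}\otimes S_- .
\end{equation}
By (ii), $N$ has a pole of order at most $n$ at $\eta=0$. So $\Delta$, a determinant of size $2d$, has a pole of order at most $2dn$ there.

By (iii), any other pole $\eta_0$ of $N$ in the unit disc is a pole of $\T$. It is simple, with residue $(\mathrm{Res}\,\T)\otimes S_+(\eta_0)$. By Eq.~\eqref{sos}, $S_+^2$ is $(-1)^r$ times the coefficient of $z^2$ in $f$, which vanishes at $\eta_0$. A $d\times d$ matrix with zero square has rank at most $d/2$. The residue of $N$ thus has rank at most $d/2$, and the pole of $\Delta$ at $\eta_0$ has order at most $d/2$.

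Counted with multiplicity, $\Delta$ has at most
\begin{equation}
2dn+4n\cdot\frac d2=4dn
\end{equation}
poles inside the circle. The same count, with $\T^{-1}$, $S_-$ and $\eta=\infty$, applies outside. The argument principle on the inside gives $\wind\Delta\ge-4dn$, and on the outside it gives $\wind\Delta\le4dn$. With Eq.~\eqref{windD} we obtain $|\C|\le2n$.

Finally, suppose that $|\C|=2n$. Equation~\eqref{dioph} then requires $r=n$. At this filling Eq.~\eqref{sublatt} gives $P(k_x+\pi,k_y+\pi)=1-P(\vec k)$, so $\C=-\C=0$, a contradiction. This completes the proof of the Theorem.

\section{Detection of the Chern number}\label{sec:detect}

Let $K_{ab}=(a\pi/n,\,b\pi/n)$ with $a,b\in\{0,1\}$. Transport the Slater determinant of the $r$ filled Bloch states in parallel around the square $K_{00}\to K_{01}\to K_{11}\to K_{10}\to K_{00}$. Call $e^{i\phi_B}$ the resulting phase, with $-\pi<\phi_B\le\pi$. By Stokes' theorem and Eq.~\eqref{fluxes}, $e^{i\phi_B}=e^{i\pi\C/2n}$. By the Theorem, $\pi\C/2n$ lies strictly between $-\pi$ and $\pi$. Therefore, \emph{in every open gap and for all $q_x,q_y$,}
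\begin{equation}\label{berry}
\C=\frac{2n}{\pi}\,\phi_B .
\end{equation}

The loop encloses a fraction $1/4n$ of the magnetic Brillouin zone, and no information from its interior is needed. Moreover, Eq.~\eqref{dioph} leaves at most four possible values of $\phi_B$, spaced by $\pi/2$. An error smaller than $\pi/4$ thus suffices to identify the phase, however large $n$ is. For one filled band $\phi_B$ is the kind of phase measured by interferometry in momentum space \cite{duca}. For several bands it is the phase of the determinant of a Wilson loop \cite{li}.

For $q_x=q_y$ the loop can be replaced by three points, by adapting the argument of Ref.~\cite{fgb}. Let $\mathcal F\ket j=n^{-1/2}\sum_l\omega^{jl}\ket l$, and define
\begin{equation}
\R=\mathcal F\otimes\mathrm{diag}(1,i),\qquad Z=T_z^{\,m'},\qquad mm'\equiv1\pmod n .
\end{equation}
Conjugation by $\R$ maps $T_x\to T_z\to T_x^\dag$ and $\sigma_x\to\sigma_y\to-\sigma_x$. Hence
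\begin{equation}
\R H(k_x,k_y)\R^\dag=H(-k_y,k_x),\qquad ZH(k_x,k_y)Z^\dag=H(k_x+2\pi/n,k_y),\qquad \R^2=\Pi .
\end{equation}
The matrices $\R$, $Z\R$ and $Z\R^2$ commute with $H$ at $K_{00}$, $K_{11}$ and $K_{10}$, respectively. Let $\xi_{00}$, $\xi_{11}$ and $\xi_{10}$ be their determinants on the filled states at these points. Then, \emph{in every open gap,}
\begin{equation}\label{rule}
\C=\frac{2n}{\pi}\,\mathrm{Arg}\,\frac{\xi_{10}}{\xi_{00}\,\xi_{11}},
\end{equation}
where Arg is the principal value.

To see this, transport a Slater determinant from $K_{00}$ to $\Psi_{10}$ at $K_{10}$. Transport it also to $\Psi_{01}$ at $K_{01}$, and from there to $\Psi_{11}$ at $K_{11}$. Symmetries commute with parallel transport. Since $\R$ maps the side $K_{00}K_{10}$ to $K_{00}K_{01}$, we have $\R\Psi_{10}=\xi_{00}\Psi_{01}$. Since $Z\R$ maps the side $K_{01}K_{11}$ to $K_{10}K_{11}$, the state $Z\R\Psi_{01}=(\xi_{10}/\xi_{00})\Psi_{10}$ is transported to $Z\R\Psi_{11}=\xi_{11}\Psi_{11}$. Transporting $\Psi_{11}$ back to $K_{10}$ therefore gives $\Psi_{10}$ multiplied by $e^{i\phi_B}=\xi_{10}/(\xi_{00}\xi_{11})$, and Eq.~\eqref{berry} applies.

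For odd $n$ there is a more convenient form. The same argument on the square $[0,\pi]^2$, where $Z$ is replaced by the identity, gives
\begin{equation}\label{ruleodd}
i^{\,n\C}=\frac{\zeta_{\pi0}}{\zeta_{00}\,\zeta_{\pi\pi}} .
\end{equation}
Here $\zeta_{00}$ and $\zeta_{\pi\pi}$ are the determinants of $\R$ on the filled states at $(0,0)$ and $(\pi,\pi)$, and $\zeta_{\pi0}$ is that of $\Pi$ at $(\pi,0)$. Equations~\eqref{dioph} and \eqref{ruleodd} fix $\C$ modulo $4n$, and the window \eqref{window} then fixes $\C$.

\section{Topological phase transitions at flux $1/3$}

We now take $m=1$, $n=3$ and $0<q_x,q_y<\pi$. We write $c_x=\cos q_x$, $s_x=\sin q_x$, and similarly for $y$.

\subsection{Touching of the two lowest bands}\label{sec:touch}

At this flux the secular determinant is $f=p^2-\ell^2-\rho$, where
\begin{align}
p&=E^3-6E-X\cos3q_x-Y\cos3q_y ,\nonumber\\
\ell&=2\sqrt3\,s_xs_y\,(E-c_xX-c_yY),\label{f3}\\
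\rho&=(4-X^2)\big(\sin^23q_x+12c_x^2s_x^2s_y^2\big)+(4-Y^2)\big(\sin^23q_y+12c_y^2s_x^2s_y^2\big).\nonumber
\end{align}
To verify this, note that the coefficients of $X^2$ and $Y^2$ in $p^2-\ell^2-\rho$ equal $1$, as in Eq.~\eqref{chambers}. It is thus enough to compare the two sides at the corners, which we represent by $\vec k\in\{0,\pi\}^2$. A shift of $k_x$ or $k_y$ by $\pi$ is equivalent to the same shift of $q_x$ or $q_y$, so we only need $\vec k=0$ for all real $q_x,q_y$. Let $\ket{e}$ and $\ket{o}$ be the states $(\ket1\pm\ket2)/\sqrt2$. In the bases $\{\ket{0\!\uparrow},\ket{e\!\uparrow},i\ket{o\!\downarrow}\}$ and $\{\ket{0\!\downarrow},\ket{e\!\downarrow},i\ket{o\!\uparrow}\}$, the blocks of $H(0)$ with $\Pi=\pm1$ are
\begin{equation}
h_\pm=\begin{pmatrix}
2c_y&\sqrt2\,c_x&\sqrt2\,s_x\\
\sqrt2\,c_x&c_x-c_y&-s_x\mp\sqrt3\,s_y\\
\sqrt2\,s_x&-s_x\mp\sqrt3\,s_y&-c_x-c_y
\end{pmatrix}.
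\end{equation}
Their characteristic polynomials are $p\mp\ell$ at $X=Y=2$, as required.

Away from the corners $\rho>0$, so $p$ cannot vanish at an eigenvalue. The set of such points $(q_x,q_y,X,Y)$ is connected, and the signs of $p(E_1)$ and $p(E_2)$ are constant on it. For $X=Y=0$, $q_x=\pi/2$ and $q_y\to0$ the eigenvalues solve $p=E^3-6E=\pm1$, which shows that $p(E_1)<0<p(E_2)$. The weak inequalities extend to the corners.

A degeneracy $E_1=E_2$ therefore requires a corner with $p=\ell=0$. There $\ell=0$ means $E=c_xX+c_yY$, and at this energy
\begin{equation}
p=3E\,(c_xc_yXY-1).
\end{equation}
If $E=0$, the two cubics are $E(E^2-6\mp2\sqrt3s_xs_y)$ and zero is not the lowest level. The remaining possibility is
\begin{equation}\label{boundary}
|\cos q_x\cos q_y|=\tfrac14 .
\end{equation}
Conversely, under this condition $E=-2(|c_x|+|c_y|)\le-2$ is a root of both cubics $p\mp\ell$ at one corner. Both cubics are increasing for $E\le-2$, so it is their lowest root. \emph{The two lowest bands touch if and only if Eq.~\eqref{boundary} holds.}

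\subsection{Insulating phases and their Chern numbers}

The substitution $q_x\to\pi-q_x$ is undone by conjugation with $\sigma_y$ and a shift of $k_x$ by $\pi$, and similarly for $q_y$. It preserves gaps and Chern numbers. On the line $q_x=q_y=q$ we may thus take $0<c<1$, with $c=\cos q$ and $s=\sin q$. The point $c=0$ was solved in Sec.~\ref{sec:window}. Put
\begin{equation}
\alpha=(1+\sqrt3)\,c,\qquad\beta=(1-\sqrt3)\,c,\qquad u_\pm=\big(6\pm2\sqrt3\,s^2\big)^{1/2}.
\end{equation}

The spinless matrix $T_x+T_z+\mathrm{h.c.}$ has eigenvalues $1+\sqrt3$, $1-\sqrt3$ and $-2$, with $\mathcal F=1$, $-1$ and $i$. At $\vec k=(0,0)$ the sectors $\R=1$ and $\R=-i$ are therefore one-dimensional, with energies $\alpha$ and $\beta$. Dividing these roots out of $p\mp\ell$ gives the other four levels:
\begin{equation}\label{quadratics}
\begin{aligned}
\nu_-<\nu_+:&\quad E^2+\alpha E+\alpha^2-u_+^2=0,&&\R=-1,\\
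\mu_-<\mu_+:&\quad E^2+\beta E+\beta^2-u_-^2=0,&&\R=i .
\end{aligned}
\end{equation}
At $(\pi,\pi)$ the eigenvectors are the same and the energies are reversed. At $(\pi,0)$ and $(0,\pi)$ the levels are $0$ (twice), $\pm u_+$ with $\Pi=-1$, and $\pm u_-$ with $\Pi=1$.

Evaluating the first quadratic at $\beta,\pm u_+$ and the second at $\alpha,\beta,\pm u_-$, we find
\begin{equation}\label{order}
\nu_-<\beta<\nu_+<u_+,\qquad -u_-<\mu_-<\beta<\alpha<\mu_+,\qquad u_-<\mu_+ ,
\end{equation}
and also $\nu_-<-u_+$ whenever $\alpha<u_+$. The equality $\mu_+=\nu_+$ means that the two lowest bands touch at $(\pi,\pi)$, which happens exactly at $c=1/2$. The limits $c\to1$ and $c\to0$ show that $\mu_+>\nu_+$ for $c>1/2$ and $\mu_+<\nu_+$ for $c<1/2$.

\emph{The first gap.} If $\alpha\ge u_+$, then $E_2(\pi,\pi)\le-\alpha\le E_1(\pi,0)$ and the gap is not open. If $\alpha<u_+$, every energy $E$ with
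\begin{equation}
\max\{\alpha,\,u_-,\,\min(\mu_+,\nu_+)\}<-E<\min\{u_+,\,\max(\mu_+,\nu_+)\}
\end{equation}
lies strictly between the first two levels at all four corners. By \eqref{order} this interval is nonempty unless $\mu_+=\nu_+$. The condition $\alpha<u_+$ is equivalent to $c^2<\sqrt3/2$. By the criterion of Sec.~\ref{sec:det}, the system at filling $1/3$ is an insulator exactly when
\begin{equation}
\cos^2q<\frac{\sqrt3}{2},\qquad\cos^2q\ne\frac14 .
\end{equation}
The semimetal/insulator transitions are at $q\simeq0.119\pi$ and $0.881\pi$.

In the insulator $\zeta_{00}=\zeta_{\pi0}=-1$, so Eq.~\eqref{ruleodd} gives $i^{\C}=\zeta_{\pi\pi}$. This is $i$ for $c>1/2$ and $-1$ for $c<1/2$. With $\C\equiv1\pmod3$ and $|\C|\le5$, we get $\C=1$ and $\C=-2$, respectively.

Off the diagonal, the Chern number of the lowest band is defined and locally constant away from the curves \eqref{boundary}. These curves bound one central region and four outer regions, and the latter are related by $q_{x,y}\to\pi-q_{x,y}$. The lowest band therefore has
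\begin{equation}
\C=\begin{cases}\phantom{-}1,&|\cos q_x\cos q_y|>1/4,\\ -2,&|\cos q_x\cos q_y|<1/4.\end{cases}
\end{equation}
This is the exact form of the Chern number diagram obtained numerically in Ref.~\cite{burrello}.

\emph{The second gap.} For $r=2$, Eq.~\eqref{order} gives $\zeta_{00}=-i$, while $\zeta_{\pi0}=-1$. So $i^{\C}=i\,\zeta_{\pi\pi}$. The filled levels at $(\pi,\pi)$ are $-\mu_+$ and $-\max(\alpha,\nu_+)$. Thus $\zeta_{\pi\pi}=i$ if $\alpha>\nu_+$, and $\zeta_{\pi\pi}=-i$ if $\alpha<\nu_+$. By Eq.~\eqref{quadratics}, $\alpha>\nu_+$ is equivalent to $3\alpha^2>u_+^2$. Using $\C\equiv2\pmod3$, we find that whenever this gap is open
\begin{equation}
\C=\begin{cases}\phantom{-}2,&\cos^2q>(\sqrt3-1)/2,\\ -4,&\cos^2q<(\sqrt3-1)/2.\end{cases}
\end{equation}

Reference~\cite{burrello} found the same two values and placed the change at $q=\pi/3$. It occurs instead at $q\simeq0.293\pi$. In fact the second gap is open at $q=\pi/3$. There, at $E=3/2$, Eq.~\eqref{f3} and the inequality $X^2+Y^2\ge(X+Y)^2/2$ give
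\begin{equation}
f\ge\tfrac5{32}(X+Y)^2-\tfrac98(X+Y)+\tfrac{189}{64}>0 .
\end{equation}
By Eq.~\eqref{sublatt}, $E=-3/2$ is also outside the spectrum, and at $(\pi,0)$ exactly two levels lie below it. The first and the second gap thus undergo two distinct transitions.

\section{Conclusions}

We proved that the Chern numbers of the square lattice in a flux $m/n$ and a uniform SU(2) potential obey $|\C|\le2n-1$. This window plays the role of the condition $|\C|<n/2$ of the Hofstadter model. It reduces the identification of any insulating phase to one Berry phase, Eq.~\eqref{berry}, and for isotropic coupling to the diagonalization of three matrices, Eq.~\eqref{rule}. At flux $1/3$ it leads to exact phase boundaries and Chern numbers.

Some questions remain open. For odd $n$ the value $2n-2$ is attained, but we do not know whether $2n-1$ occurs, and we have not determined the best window for even $n$. The Theorem requires a gap in the spectrum, so it makes no statement about bands that are separated at each $\vec k$ but overlap in energy. We also have not addressed the relation between $\C$ and the spin winding number of Ref.~\cite{burrello} at other fluxes. Finally, the construction \eqref{N} uses only a current-conserving transfer matrix and a secular determinant that is a sum of squares of low degree, so it may give windows for other lattice models.

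\end{document}
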